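\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ree}{\operatorname{Re}}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}\Large
Sharp conditions for the stability of the spectral distribution of Hermitian and Jacobi matrix sequences
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that a matrix sequence $\{C_n\}$ can be added to every Hermitian sequence without changing the eigenvalue distribution if and only if its real part is zero-distributed and its imaginary part has trace-norm $o(n)$. In particular, both boundedness assumptions can be dropped from the theorem of Golinskii and Serra-Capizzano, as was conjectured. If the Hermitian matrices have norms at most $M_n$, the exact condition on the singular values of $C_n$ is $M_n\log\det(I+|C_n|/M_n)=o(n)$. For complex Jacobi matrices it is enough that $\log(1+|p_{j,k}|)$ tend to zero in the Ces\`aro sense, where $p_{j,k}$ are the entries of the perturbation, and the logarithm is optimal. The sufficiency results come from one dimension-free inequality for matching eigenvalues.
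\end{abstract}

\noindent{\bf AMS Classification: 15A18, 15A42, 47A55, 47B36}

\section{Introduction and preliminary notions}

Let $J_n^0$ be the Jacobi matrix of size $n$ with zeros on the main diagonal and ones on the two adjacent diagonals. Its eigenvalues are the samples $2\cos(j\pi/(n+1))$ of the symbol $2\cos t$. Golinskii and Serra-Capizzano \cite{GS} proved that this symbol also describes the spectrum of $J_n^0+P_n$, when $P_n$ is a complex tridiagonal matrix whose entries are bounded and tend to zero in the Ces\`aro sense. We ask how large the perturbation can be, both here and for a general Hermitian background.

We first fix the terminology. In a matrix sequence $\{A_n\}$ the matrix $A_n$ has size $n$. Eigenvalues $\lambda_j(X)$ are counted with multiplicity, $\Sigma(X)$ is the spectrum, and $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$ are the singular values. The operator, trace and Frobenius norms are $\|X\|$, $\|X\|_1$ and $\|X\|_2$. We put $|X|=(X^*X)^{1/2}$, $\Ree X=(X+X^*)/2$ and $\Imm X=(X-X^*)/(2i)$. The open $\eps$-neighborhood of $S\subset\C$ is $D(S,\eps)$, and
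\[
\Sigma_\lambda(F,A_n)=\frac1n\sum_{j=1}^nF(\lambda_j(A_n)).
\]

\begin{definition}
Let $\theta$ be measurable on a set $G$ of Lebesgue measure $0<m(G)<\infty$. We write $\{A_n\}\sim_\lambda(\theta,G)$, and say that $\{A_n\}$ is \emph{distributed as} $\theta$, if
\[
\lim_{n\to\infty}\Sigma_\lambda(F,A_n)=\frac1{m(G)}\int_GF(\theta(t))\,dt
\]
for all continuous $F$ with compact support in $\C$. Two sequences are \emph{equally distributed} if $\Sigma_\lambda(F,A_n)-\Sigma_\lambda(F,B_n)\to0$ for all such $F$.
\end{definition}

\begin{definition}
A closed set $S$ is a \emph{weak (strong) cluster} for $\{A_n\}$ if, for each $\eps>0$, the number of eigenvalues of $A_n$ outside $D(S,\eps)$ is $o(n)$ (respectively, $O(1)$). A sequence $\{C_n\}$ is \emph{zero-distributed} if $\#\{j:\sigma_j(C_n)>\eps\}=o(n)$ for each $\eps>0$.
\end{definition}

The main result of \cite{GS}, Theorem 3.4, reads as follows. If $B_n$ is Hermitian, $\{B_n\}\sim_\lambda(\theta,G)$, $\|C_n\|_1=o(n)$, and both $\|B_n\|$ and $\|C_n\|$ are bounded, then $\{B_n+C_n\}\sim_\lambda(\theta,G)$. Barbarino and Serra-Capizzano \cite{BS} removed the bound on $\|B_n\|$. They also removed both bounds under the stronger assumption $\|C_n\|_2=o(\sqrt n)$. That criterion is closely tied to Kahan's inequality \cite{Kahan}, which was used in the same way for random matrices in \cite{OW}. It is the best one we know of, and it is the one in current use (see, e.g., \cite{AT}). The assertion that $\|C_n\|_1=o(n)$ suffices by itself is Conjecture 1 in \cite{Bar}. Conjecture 2 there states that $\{\Ree A_n\}$ inherits the distribution of $\{A_n\}$ if $\|\Imm A_n\|_1=o(n)$.

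We prove both conjectures and find the exact conditions. They involve the quantities
\[
\Phi_M(X)=M\sum_j\log\Bigl(1+\frac{\sigma_j(X)}M\Bigr),\quad 0<M<\infty,\qquad \Phi_\infty(X)=\|X\|_1 .
\]
These increase with $M$, and $\Phi_1(X)=\log\det(I+|X|)$. There are three situations.

\smallskip\noindent
(i). \emph{Arbitrary backgrounds.} The sequence $\{C_n\}$ preserves the distribution of every Hermitian sequence if and only if $\{\Ree C_n\}$ is zero-distributed and $\|\Imm C_n\|_1=o(n)$ (Theorem \ref{universal}).

\smallskip\noindent
(ii). \emph{Backgrounds with $\|B_n\|\le M_n$}, where $1\le M_n\le\infty$ is nondecreasing. The condition $\Phi_{M_n}(C_n)=o(n)$ is sufficient, and every sufficient condition on the singular values of $C_n$ implies it (Theorems \ref{suff} and \ref{nec}). For the bounded backgrounds of \cite{GS} it becomes
\begin{equation}\label{logcond}
\log\det(I+|C_n|)=o(n).
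\end{equation}
Thus a perturbation of rank one may have norm $e^{o(n)}$, whereas the Frobenius criterion allows $o(\sqrt n)$.

\smallskip\noindent
(iii). \emph{Backgrounds with $\|B_n\|_1=O(n)$}, such as Toeplitz matrices with real integrable symbols. Condition (\ref{logcond}) is still sufficient (Theorem \ref{integrable}).

\smallskip
The methods have classical sources. Perturbation determinants and their comparison with those of dissipative operators belong to the theory presented in \cite{GK1,GK2}. They were used to count eigenvalues of complex Jacobi matrices in \cite{BGK}. Recovering eigenvalues from the logarithmic potential is standard for random matrices \cite{BC}, and Hall's marriage theorem is a familiar tool for spectral variation \cite{Bhatia}.

The paper is arranged as follows. Section \ref{sec:tools} contains the tools. The main inequality and the sufficient conditions are proved in Section \ref{sec:suff}, and their necessity in Section \ref{sec:nec}. Jacobi and block Toeplitz matrices are treated in Section \ref{sec:jacobi}. Section \ref{sec:end} contains some remarks, and the Appendix constructs an extremal example.

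\section{Matching eigenvalues and comparing determinants}\label{sec:tools}

We recall two facts from \cite{Bhatia}. Rotfel'd's theorem (Theorem IV.2.14 there) says that $X\mapsto\sum_jf(\sigma_j(X))$ is subadditive for every concave $f\ge0$ on $[0,\infty)$ with $f(0)=0$. Hence
\begin{equation}\label{rot}
\Phi_M(X+Y)\le\Phi_M(X)+\Phi_M(Y),
\end{equation}
and both $\Phi_M(\Ree X)$ and $\Phi_M(\Imm X)$ are at most $2\Phi_M(X)$. Weyl's majorant theorem gives $|\det(I+X)|\le\det(I+|X|)$. Therefore, for Hermitian $H$,
\begin{equation}\label{weyl}
\log\left|\frac{\det(z-H-X)}{\det(z-H)}\right|\le\Phi_1(X)\qquad\text{if }\ {\rm dist}(z,\Sigma(H))\ge1 .
\end{equation}

\begin{definition}
For matrices $X,Y$ of the same size and $t>0$, the \emph{matching defect} is
\[
d_t(X,Y)=\min_\pi\#\{j:|\lambda_j(X)-\lambda_{\pi(j)}(Y)|>t\},
\]
where $\pi$ runs over all permutations.
\end{definition}

Composing permutations, we get $d_{s+t}(X,Z)\le d_s(X,Y)+d_t(Y,Z)$. For Hermitian $X,Y$, the Lidskii--Mirsky--Wielandt theorem \cite{Bhatia} bounds the sum of the distances between the ordered eigenvalues by $\|X-Y\|_1$, so that
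\begin{equation}\label{lidskii}
d_t(X,Y)\le\|X-Y\|_1/t .
\end{equation}

\begin{lemma}\label{transfer}
If $d_t(A_n,B_n)=o(n)$ for every $t\in(0,1]$, then $\{A_n\}$ and $\{B_n\}$ are equally distributed. If $d_t(A_n,B_n)=O(1)$ for every $t\in(0,1]$, then they have the same strong clusters.
\end{lemma}
\begin{proof}
If $\omega_F$ is the modulus of continuity of $F$, then
\[
|\Sigma_\lambda(F,A_n)-\Sigma_\lambda(F,B_n)|\le\omega_F(t)+\frac2n\|F\|_\infty\,d_t(A_n,B_n).
\]
Also, the number of eigenvalues of either matrix outside $D(S,2t)$ exceeds the number of eigenvalues of the other outside $D(S,t)$ by at most $d_t(A_n,B_n)$.
\end{proof}

The defect is controlled by the perturbation determinant.

\begin{lemma}\label{hall}
Let $A,H$ be matrices of size $n$ and $u(z)=\log|\det(z-A)/\det(z-H)|$. There is an absolute constant $c_0$ such that, for all $\tau>0$,
\[
d_\tau(A,H)\le\frac{c_0}{\tau^2}\iint_{D(\Sigma(H),\tau)}|u(x+iy)|\,dx\,dy .
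\]
\end{lemma}
\begin{proof}
For $J\subset\{1,\dots,n\}$ let $S=\{\lambda_j(H):j\in J\}$ and $N(J)=\{k:{\rm dist}(\lambda_k(A),S)\le\tau\}$. The defect form of Hall's theorem gives $d_\tau(A,H)=\max_J(\#J-\#N(J))$.

Fix a smooth probability density $\rho$ supported in the open unit disk. Let $F$ be the convolution of the indicator of $D(S,\tau/2)$ with $4\tau^{-2}\rho(2z/\tau)$. Then $0\le F\le1$, $F=1$ on $S$, $F$ is supported in $D(S,\tau)$, and $|\Delta F|\le4\tau^{-2}\|\Delta\rho\|_{L^1}$. Since $\Delta\log|z-\lambda|=2\pi\delta_\lambda$,
\[
\#J-\#N(J)\le\sum_jF(\lambda_j(H))-\sum_kF(\lambda_k(A))=-\frac1{2\pi}\iint u\,\Delta F\,dx\,dy ,
\]
and the claim follows.
\end{proof}

The next lemma compares an arbitrary perturbation with a dissipative one. It matters that the rank of $K$ does not appear.

\begin{lemma}\label{domination}
Let $H,R,K$ be Hermitian, $W=|R|+|K|$, and $\Imm z>0$. Then $z-H+iW$ is invertible, $|\det(z-H)|\le|\det(z-H+iW)|$, and
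\[
|\det(z-H-R-iK)|\le2^{(\rank R)/2}\,|\det(z-H+iW)| .
\]
\end{lemma}
\begin{proof}
The spectral decompositions of $R$ and $K$ give $W=\Gamma\Gamma^*$ and $R+iK=\Gamma\Omega\Gamma^*$. Here $\Gamma$ is rectangular and $\Omega$ is diagonal, with $\rank R$ entries equal to $\pm1$ and the others equal to $\pm i$.

Put $y=\Imm z$ and $T=z-H+iW$. As $\Imm T=y+W$ is positive definite, $T$ is invertible. For $X=\Gamma^*T^{-1}\Gamma$ we have
\[
i(X-X^*)=2(T^{-1}\Gamma)^*(y+\Gamma\Gamma^*)(T^{-1}\Gamma)\ge2X^*X .
\]
So $S=I-2iX$ satisfies $S^*S=I-2i(X-X^*)+4X^*X\le I$. For any diagonal matrix $Z={\rm diag}(\zeta_k)$,
\[
\frac{\det(z-H-\Gamma Z\Gamma^*)}{\det T}=\det\bigl(I-(Z+i)X\bigr)=\det\Bigl(\frac{I+iZ}2+\frac{I-iZ}2\,S\Bigr).
\]
The $k$th row of the last matrix has length at most $(|1+i\zeta_k|+|1-i\zeta_k|)/2$. This number is $1$ for $\zeta_k\in\{0,\pm i\}$ and $\sqrt2$ for $\zeta_k=\pm1$. It remains to apply Hadamard's inequality with $Z=0$ and with $Z=\Omega$.
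\end{proof}

\section{Non Hermitian perturbations: sufficient conditions}\label{sec:suff}

The following inequality is the basis of the paper.

\begin{theorem}\label{main}
There is an absolute constant $\kappa$ with the following property. If $B$ is Hermitian, $\|B\|\le M<\infty$, and $C$ is any matrix of the same size, then
\begin{equation}\label{mainineq}
d_t(B+C,B)\le\frac\kappa t\,\Phi_M(C),\qquad0<t\le M .
\end{equation}
In particular, for every Hermitian $B$ and every $t>0$,
\begin{equation}\label{weak}
d_t(B+C,B)\le\frac\kappa t\,\|C\|_1 .
\end{equation}
\end{theorem}
\begin{proof}
To get (\ref{weak}) from (\ref{mainineq}), take $M=\max(t,\|B\|)$. To prove (\ref{mainineq}) we may rescale so that $M=1$. Put $A=B+C$ and $\Phi=\Phi_1(C)$.

\smallskip\noindent
\emph{Step 1. Splitting.} Use the singular value decomposition to write $C=C'+C''$, where $C'$ carries the singular values $\le1$ and $C''$ those $>1$. Since $\log(1+s)\ge\min(s,1)\log2$,
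\begin{equation}\label{split}
\|C'\|_1+\rank C''\le\Phi/\log2 .
\end{equation}
Let
\[
H=B+\Ree C',\qquad R=\Ree C'',\qquad K=\Imm C,\qquad W=|R|+|K| .
\]
Then $A=H+R+iK$, $\|H\|\le2$, and $2^{(\rank R)/2}\le e^\Phi$ by (\ref{split}). By (\ref{rot}), both $\Phi_1(W)$ and $\Phi_1(R+iK)$ are at most $4\Phi$.

\smallskip\noindent
\emph{Step 2. A harmonic majorant.} Consider
\[
u(z)=\log\left|\frac{\det(z-A)}{\det(z-H)}\right|,\qquad
h(z)=\Phi+\log\left|\frac{\det(z-H+iW)}{\det(z-H)}\right| .
\]
In the upper half-plane $u$ is subharmonic and $h$ is harmonic. By Lemma \ref{domination}, $h\ge0$ and $u\le h$ there. So $w=2h-u$ is superharmonic in the upper half-plane, and $w\ge|u|$.

\smallskip\noindent
\emph{Step 3. A point where $w$ is small.} By (\ref{weyl}), $u\le4\Phi$ on the circle $|z|=4$, and $h\le5\Phi$ on its upper half. By Jensen's formula, the mean of $u$ over this circle is
\[
\sum_j\log\max(1,|\lambda_j(A)|/4)\ge0 .
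\]
The arc on which $\Imm z\ge2$ is one third of the circle. It therefore contains a point $z_0=x_0+iy_0$ with $u(z_0)\ge-8\Phi$. At this point $w(z_0)\le18\Phi$.

\smallskip\noindent
\emph{Step 4. Integrals over horizontal lines.} Let $0<y\le1$ and $\eta=y_0-y\in[1,4]$. Since $w$ is nonnegative and superharmonic, the minimum principle shows that in the half-plane $\Imm z>y$ it majorizes the Poisson integral of its boundary values. For $|x|\le3$ we have $|x-x_0|\le7$, and hence
\[
18\Phi\ge\frac1\pi\int_{\mathbb R}\frac{\eta\,w(x+iy)}{(x-x_0)^2+\eta^2}\,dx\ge\frac1{50\pi}\int_{-3}^3|u(x+iy)|\,dx .
\]
Replacing $C$ by $C^*$ leaves $H$ and $\Phi$ unchanged and turns $u(z)$ into $u(\bar z)$. Thus
\[
\int_{-3}^3|u(x+iy)|\,dx\le900\pi\,\Phi,\qquad0<|y|\le1 .
\]

\smallskip\noindent
\emph{Step 5. Matching.} Let $\tau=t/2$. The set $D(\Sigma(H),\tau)$ lies in the rectangle $|x|\le3$, $|y|\le\tau$. Lemma \ref{hall} now gives $d_\tau(A,H)\le1800\pi c_0\Phi/\tau$. By (\ref{lidskii}) and (\ref{split}), $d_\tau(H,B)\le\Phi/(\tau\log2)$. Adding these two bounds, we obtain (\ref{mainineq}).
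\end{proof}

\begin{theorem}\label{suff}
Let $1\le M_n\le\infty$, let $B_n$ be Hermitian with $\|B_n\|\le M_n$, and let $A_n=B_n+C_n$.
\begin{description}
\item[a)] If $\Phi_{M_n}(C_n)=o(n)$, then $\{A_n\}$ and $\{B_n\}$ are equally distributed. In particular, $\{A_n\}\sim_\lambda(\theta,G)$ if and only if $\{B_n\}\sim_\lambda(\theta,G)$.
\item[b)] If $\Phi_{M_n}(C_n)=O(1)$, then $\{A_n\}$ and $\{B_n\}$ have the same strong clusters.
\end{description}
\end{theorem}
\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{transfer}.
\end{proof}

The case $M_n=\infty$ of a) settles both conjectures in \cite{Bar}; for the second, take $B_n=\Ree A_n$. It contains the Frobenius criterion, because $\|C_n\|_1\le\sqrt n\,\|C_n\|_2$. The same case of b) extends \cite[Theorems 3.5 and 3.6]{GS} from finite unions of intervals to all closed sets, with no bound on the norms. Once $\{A_n\}\sim_\lambda(\theta,G)$ is known, \cite[Theorem 2.4]{GS} shows that the essential range of $\theta$ is a weak cluster and that each of its points attracts the spectra with infinite order.

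Condition (\ref{logcond}) also works for backgrounds that are bounded only in the mean.

\begin{theorem}\label{integrable}
If $B_n$ is Hermitian, $\|B_n\|_1=O(n)$ and $\Phi_1(C_n)=o(n)$, then $\{B_n+C_n\}$ and $\{B_n\}$ are equally distributed.
\end{theorem}
\begin{proof}
We omit the index $n$. Let $B^M$ be obtained from $B$ by moving each eigenvalue to the nearest point of $[-M,M]$, and put
\[
g(M)=\Phi_M(B-B^M)=M\sum_j\log^+(|\lambda_j(B)|/M).
\]
Since $\int_0^a\log(a/M)\,dM=a$, we have $\int_1^\infty g(M)\,dM/M\le\|B\|_1$. So for each $L>1$ there is $M\in[1,L]$ with $g(M)\le\|B\|_1/\log L$. Also $\Phi_M(C)\le L\Phi_1(C)$.

Compare both $B+C$ and $B$ with $B^M$, using (\ref{mainineq}) and (\ref{rot}). For $0<t\le1$ this gives
\[
d_t(B+C,B)\le\frac{2\kappa}t\bigl(\Phi_M(C)+2g(M)\bigr)\le\frac{2\kappa}t\Bigl(L\Phi_1(C)+\frac{2\|B\|_1}{\log L}\Bigr).
\]
Divide by $n$, let $n\to\infty$ and then $L\to\infty$, and apply Lemma \ref{transfer}.
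\end{proof}

\section{Non Hermitian perturbations: necessary conditions}\label{sec:nec}

Our counterexamples are built for $n$ in an infinite set $\mathcal N$. We call the Hermitian matrices $B_n$, $n\in\mathcal N$, \emph{tight} if
\[
\lim_{L\to\infty}\ \limsup_{n\in\mathcal N}\ \frac1n\#\{j:|\lambda_j(B_n)|>L\}=0 .
\]
Tightness is what is needed to obtain a background that has a distribution.

\begin{lemma}\label{complete}
Let $1\le M_n\le\infty$ be nondecreasing, and let $B_n$, $n\in\mathcal N$, be tight with $\|B_n\|\le M_n$. Then there is a Hermitian sequence $\{\tilde B_n\}$, distributed as a real function, such that $\|\tilde B_n\|\le M_n$ for all $n$ and $\tilde B_n=B_n$ for infinitely many $n\in\mathcal N$.
\end{lemma}
\begin{proof}
By Helly's theorem, the normalized eigenvalue counting measures converge weakly to a probability measure along an infinite subset of $\mathcal N$. On that subset put $\tilde B_n=B_n$. The quantile function $\theta$ of the limit is monotone on $(0,1)$, and $|\theta|\le\lim M_n$. For all other $n$, take the diagonal matrix with entries $\theta(j/(n+1))$, each moved to the nearest point of $[-M_n,M_n]$. Convergence of Riemann sums gives $\{\tilde B_n\}\sim_\lambda(\theta,(0,1))$.
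\end{proof}

\begin{theorem}\label{universal}
For a matrix sequence $\{C_n\}$ the following are equivalent.
\begin{description}
\item[a)] $\{B_n+C_n\}\sim_\lambda(\theta,G)$ whenever $B_n$ is Hermitian and $\{B_n\}\sim_\lambda(\theta,G)$.
\item[b)] $\{B_n+C_n\}$ and $\{B_n\}$ are equally distributed for every Hermitian sequence $\{B_n\}$.
\item[c)] $\{\Ree C_n\}$ is zero-distributed and $\|\Imm C_n\|_1=o(n)$.
\end{description}
\end{theorem}
\begin{proof}
Assume c). Then $\Ree C_n=R_n+N_n$ with Hermitian summands, $\rank R_n=o(n)$ and $\|N_n\|\to0$. By Theorem \ref{suff} with $M_n=\infty$, the sequences $\{B_n+C_n\}$ and $\{B_n+R_n\}$ are equally distributed. By interlacing, the eigenvalue counting functions of $B_n+R_n$ and $B_n$ differ by at most $\rank R_n$. So for smooth $F$,
\[
|\Sigma_\lambda(F,B_n+R_n)-\Sigma_\lambda(F,B_n)|\le\frac{\rank R_n}n\int_{\mathbb R}|F'(x)|\,dx\to0 .
\]
This proves b), and b) clearly implies a). We now assume a) and prove c) in two steps.

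\smallskip\noindent
\emph{Step 1. $\{C_n\}$ is zero-distributed.} We first note that if $\|X\|>25\eps$, then there is a unit vector $x$ with
\begin{equation}\label{pseudo}
|x^*Xx|\ge4\eps,\qquad\|Xx-(x^*Xx)x\|\le\eps .
\end{equation}
Indeed, suppose that $\|(z-X)x\|>\eps$ for all unit $x$ and all $|z|\ge5\eps$. Then the formula $X=\frac1{2\pi i}\oint_{|z|=5\eps}z(z-X)^{-1}dz$ is valid and gives $\|X\|\le25\eps$. So $\|(z-X)x\|\le\eps$ for some such $z$ and $x$, and (\ref{pseudo}) follows.

If $\{C_n\}$ is not zero-distributed, there are $\eps,\delta>0$ such that $\sigma_{2k}(C_n)>25\eps$, with $k=\lceil\delta n\rceil$, for infinitely many $n$. A compression of $C_n$ to a subspace of codimension $j<k$ has norm at least $\sigma_{2j+1}(C_n)>25\eps$. We can thus choose orthonormal vectors $x_1,\dots,x_k$ one at a time, applying (\ref{pseudo}) to the compression to the orthogonal complement of the vectors already chosen. Then $|x_j^*C_nx_j|\ge4\eps$, and the component $y_j$ of $C_nx_j$ orthogonal to $x_1,\dots,x_j$ has norm at most $\eps$. Put
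\[
B_n=-\sum_{j=1}^k(y_jx_j^*+x_jy_j^*).
\]
The span of $x_1,\dots,x_k$ is invariant under $B_n+C_n$, and the restriction is upper triangular with diagonal entries $x_j^*C_nx_j$. So $B_n+C_n$ has at least $k$ eigenvalues of modulus $\ge4\eps$.

On the other hand, $\|B_n\|_2^2=2\sum\|y_j\|^2\le2k\eps^2$. Hence the $B_n$ are tight, and $B_n$ has at most $k/2$ eigenvalues of modulus $>2\eps$. Take $0\le F\le1$ with $F=1$ for $|z|\le2\eps$ and $F=0$ for $|z|\ge4\eps$. Then $\Sigma_\lambda(F,B_n)-\Sigma_\lambda(F,B_n+C_n)\ge\delta/2$. By Lemma \ref{complete}, this contradicts a).

\smallskip\noindent
\emph{Step 2. $\|\Imm C_n\|_1=o(n)$.} By Step 1, $\{\Ree C_n\}$ and $\{K_n\}=\{\Imm C_n\}$ are zero-distributed. So $K_n$ has $m=n-o(n)$ eigenvalues in $[-1,1]$, and their moduli have sum $o(n)$. Let $e_1,\dots,e_m$ be corresponding orthonormal eigenvectors.

Suppose that $\|K_n\|_1\ne o(n)$. Passing to $\{C_n^*\}$ if necessary, we find $\gamma>0$ such that the eigenvalues of $K_n$ larger than $1$ have sum at least $2\gamma n$ for infinitely many $n$. Let $f_1,\dots,f_r$, $r=o(n)$, be corresponding orthonormal eigenvectors. Let $E_\phi$ be the span of
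\[
e_j\cos\phi+f_j\sin\phi\quad(j\le r),\qquad e_j\quad(r<j\le m).
\]
The compression of $K_n$ to $E_\phi$ is at least $-I$. Its trace is $o(n)$ for $\phi=0$ and at least $2\gamma n-o(n)$ for $\phi=\pi/2$. By continuity, for large $n$ there is a subspace $E=E_\phi$ on which the compression $K$ has trace $\gamma m$. Then $\|K\|_1\le(\gamma+2)m$.

In the basis of $E$ obtained from an eigenbasis of $K$ by the discrete Fourier transform, $K$ has constant diagonal. Thus $K=\gamma+N+N^*$ with $N$ strictly upper triangular. Put $H=i(N-N^*)$. The matrix $H+iK=i\gamma+2iN$ has the single eigenvalue $i\gamma$. By (\ref{weak}), $H$ has at most $\kappa(\gamma+2)m/t$ eigenvalues of modulus $>\gamma+t$.

Let $C_{ab}$ be the blocks of $C_n$ with respect to $E\oplus E^\perp$, and define
\[
B_n=\begin{bmatrix}H-\Ree C_{11}&-C_{21}^*\\-C_{21}&0\end{bmatrix}.
\]
These matrices differ from $H\oplus0$ by zero-distributed ones, so they are tight by Weyl's inequalities. But $E$ is invariant under $B_n+C_n$, and the restriction is $H+iK$. Hence the nonreal number $i\gamma$ is an eigenvalue of multiplicity $n-o(n)$. By Lemma \ref{complete}, this again contradicts a).
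\end{proof}

We turn to backgrounds of prescribed size. The building block is the following example, which is proved in the Appendix.

\begin{lemma}\label{block}
Let $1\le M<\infty$, let $m\ge2$ be even, and let $s>0$ satisfy $2m\le M\log(1+s/M)$. There are a Hermitian matrix $B$ and a rank one matrix $C$, both of size $m$, such that
\[
\|B\|\le M,\qquad\|C\|=s,\qquad\det(z-B-C)=(z^2+1)^{m/2},
\]
and $B$ has at most $2m/L$ eigenvalues of modulus $>L$, for every $L>0$.
\end{lemma}

The matrices with the same singular values as $C_n$ are the products $U_nC_nV_n$ with unitary factors. The next theorem therefore identifies the weakest possible assumption on the singular values.

\begin{theorem}\label{nec}
Let $1\le M_n\le\infty$ be nondecreasing. For a matrix sequence $\{C_n\}$ the following are equivalent.
\begin{description}
\item[a)] $\{B_n+U_nC_nV_n\}\sim_\lambda(\theta,G)$ whenever $U_n,V_n$ are unitary, $B_n$ is Hermitian, $\|B_n\|\le M_n$ and $\{B_n\}\sim_\lambda(\theta,G)$.
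\item[b)] $\Phi_{M_n}(C_n)=o(n)$.
\end{description}
\end{theorem}
\begin{proof}
Theorem \ref{suff} shows that b) implies a). Assume a). Taking $B_n=0$ and $U_nC_nV_n=|C_n|$, we see that $\{C_n\}$ is zero-distributed.

Suppose that b) fails. Put $M=M_n$ if $M_n<\infty$, and $M=\max(1,\|C_n\|)$ otherwise. In both cases $\Phi_M(C_n)\ge\frac12\Phi_{M_n}(C_n)$. So there is $c\in(0,1/4)$ with $\Phi_M(C_n)\ge16cn$ for infinitely many $n$. We consider only large $n$ of this kind.

Let $\sigma_j=\sigma_j(C_n)$ and $\ell_j=M\log(1+\sigma_j/M)$, so that $\log(1+\sigma_j)\le\ell_j\le\sigma_j$. Let $r$ be the number of $j$ with $\ell_j\ge4$. As $\{C_n\}$ is zero-distributed, $r=o(n)$. For $j>r$ we have $\sigma_j<e^4$, so these indices contribute $o(n)$ to $\sum\ell_j$. Hence $\sum_{j\le r}\ell_j\ge8cn$.

We choose even integers $m_j\in[2,\ell_j/2]$, $j\le r$. The smallest choices have sum $2r=o(n)$, and the largest have sum at least $\sum_{j\le r}\ell_j/4\ge2cn$. Increasing the sum in steps of $2$, we can arrange that $N=\sum m_j$ lies in $[cn,n/2]$.

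Apply Lemma \ref{block} with $m=m_j$ and $s=2\sigma_j$, divide the matrices by $2$, and take direct sums over $j\le r$. We obtain matrices $B'$ and $C'$ acting on a subspace $E\subset\C^n$ of dimension $N$. The eigenvalues of $B'+C'$ are $\pm i/2$. Moreover $\|B'\|\le M/2$, and $B'$ has at most $N/L$ eigenvalues of modulus $>L$. Finally, $C'=\sum_{j\le r}\sigma_ju_jv_j^*$ for two orthonormal systems $\{u_j\}$ and $\{v_j\}$ in $E$.

It remains to insert the other singular values. Complete both systems to orthonormal bases of $\C^n$, in such a way that the last $N-r$ vectors $v_j$ lie in $E$ and the last $N-r$ vectors $u_j$ lie in $E^\perp$. Put
\[
\tilde C_n=\sum_{j=1}^n\sigma_ju_jv_j^*,\qquad Y=\sum_{j>n-N+r}\sigma_ju_jv_j^*,\qquad B_n=(B'\oplus0)-Y-Y^* .
\]
Then $\tilde C_n=U_nC_nV_n$ with unitary $U_n,V_n$. The matrix $Y$ maps $E$ into $E^\perp$ and vanishes on $E^\perp$. It involves only indices $j>n/2$, so $\|Y+Y^*\|=\|Y\|\le1/2$ for large $n$. Thus $\|B_n\|\le M_n$, and the $B_n$ are tight.

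On $E$ we have $\tilde C_n=C'+Y$ and $Y^*=0$, so $B_n+\tilde C_n$ coincides there with $B'+C'$. It therefore has at least $cn$ eigenvalues equal to $\pm i/2$. By Lemma \ref{complete}, this contradicts a).
\end{proof}

\noindent{\sl Remark}. With $s=M(e^{2m/M}-1)$ in Lemma \ref{block} we have $\Phi_M(C)=2m$, and $d_t(B+C,B)=m$ for all $t<1$. After rescaling, this shows that (\ref{mainineq}) is sharp up to the value of $\kappa$ for every ratio $t/M\in(0,1)$. The choice $M=m$ gives a perturbation of rank one and norm $O(m)$ that moves the whole spectrum to $\pm i$. So in Theorem \ref{integrable} the assumption $\|B_n\|_1=O(n)$ cannot be relaxed to $\sup_jj\sigma_j(B_n)=O(n)$.

\section{Jacobi and block Toeplitz matrices: unbounded entries}\label{sec:jacobi}

In this section $B_n$ and $P_n$ are the principal $n\times n$ blocks of infinite matrices $B_\infty$ and $P_\infty=\{p_{j,k}\}_{j,k\ge1}$.

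\begin{corollary}\label{entries}
Let $B_\infty$ be a real symmetric Jacobi matrix with bounded entries, or a block Toeplitz matrix with a Hermitian-valued integrable symbol $b$. If
\begin{equation}\label{logces}
\lim_{n\to\infty}\frac1n\sum_{j,k=1}^n\log(1+|p_{j,k}|)=0,
\end{equation}
then $\{B_n+P_n\}$ and $\{B_n\}$ are equally distributed. In particular, $\{J_n^0+P_n\}\sim_\lambda(2\cos t,[-\pi,\pi])$.
\end{corollary}
\begin{proof}
Write $P_n$ as a sum of matrices with one nonzero entry each. Then (\ref{rot}) and (\ref{logces}) give $\Phi_1(P_n)=o(n)$. By Theorem \ref{integrable}, it is enough to check that $\|B_n\|_1=O(n)$. This is clear in the Jacobi case.

In the Toeplitz case, $B_n$ is a compression of
\[
\frac1{2\pi}\int_{-\pi}^\pi v(t)v(t)^*\otimes b(t)\,dt,\qquad v(t)=(e^{-ijt})_{j=1}^n,
\]
whose trace-norm is at most $\frac n{2\pi}\int_{-\pi}^\pi\|b(t)\|_1\,dt$.
\end{proof}

This covers the periodic backgrounds of \cite[Section 4]{GS}. The perturbation need not be bounded or banded. The logarithm cannot be improved even for tridiagonal perturbations of $J_n^0$.

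\begin{theorem}\label{gauge}
Let $\varphi$ be nondecreasing on $[0,\infty)$, with $\varphi(0)=0$ and $\varphi(s)>0$ for $s>0$. The condition
\begin{equation}\label{phices}
\lim_{n\to\infty}\frac1n\sum_{j,k=1}^n\varphi(|p_{j,k}|)=0
\end{equation}
implies $\{J_n^0+P_n\}\sim_\lambda(2\cos t,[-\pi,\pi])$ for all tridiagonal $P_\infty$ if and only if $\liminf_{s\to\infty}\varphi(s)/\log s>0$.
\end{theorem}
\begin{proof}
If the lower limit is positive, then for each $\eps>0$ there is $c_\eps$ with $\log(1+s)\le\eps+c_\eps\varphi(s)$ for all $s\ge0$. As $P_n$ has at most $3n$ nonzero entries, (\ref{phices}) implies (\ref{logces}).

For the converse, let $Q_m(z)=\det(z-J_m^0)$ and $Q_0=1$. The three-term recurrence gives $Q_p^2-Q_{p-1}Q_{p+1}=1$. For $m=2p+1\ge3$ consider the real tridiagonal matrix
\[
A(m,s)=J_m^0+s(e_p-e_{p+1})(e_p+e_{p+1})^T,
\]
where $e_j$ are the coordinate vectors. The resolvent $(z-J_m^0)^{-1}$ is symmetric, with diagonal entries $g_j=Q_{j-1}Q_{m-j}/Q_m$. Hence
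\[
\det(z-A(m,s))=Q_m\bigl(1-s(g_p-g_{p+1})\bigr)=Q_m(z)+s .
\]
The zeros of $Q_m$ lie in $[-2,2]$, so $|Q_m(z)|<5^m$ for $|z|<3$. Thus, if $s\ge5^m$, all eigenvalues of $A(m,s)$ have modulus at least $3$.

Now suppose that $s_k\to\infty$ and $\varphi(s_k)=o(\log s_k)$. Let $m_k$ be the largest odd integer with $5^{m_k}\le s_k$, so that $\varphi(s_k)=o(m_k)$. Passing to a subsequence, we may assume that $m_1\ge3$ and $m_{k+1}\ge2m_k$. Define $P_\infty$ by
\[
J_\infty^0+P_\infty=\bigoplus_{k\ge1}A(m_k,s_k).
\]
It has four entries of modulus $s_k$ in the middle of the $k$th block, and two entries $-1$ at each junction of blocks. If the $k$th block is the last one whose middle entries meet $P_n$, then $n\ge(m_k-1)/2$. The sum in (\ref{phices}) is then at most $\sum_{l\le k}(4\varphi(s_l)+2\varphi(1))=o(m_k)$. So (\ref{phices}) holds. Yet for $n=m_1+\dots+m_k$ the matrix $J_n^0+P_n$ has no eigenvalue in the disk $|z|<3$.
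\end{proof}

\section{Concluding remarks and open questions}\label{sec:end}

The trace-norm conjecture by itself can also be deduced from Matsaev's theorem \cite{GK2}, by which $\sigma_j(\Ree N)\le c\|\Imm N\|_1/j$ for every strictly triangular $N$. Indeed, let $D_n+N_n$ be a Schur form of $A_n$, with $D_n$ diagonal, and let $\|\Imm A_n\|_1=o(n)$. Then $\Imm D_n$ and $\Imm N_n$ have trace-norm $o(n)$, so $\{\Ree N_n\}$ is zero-distributed. Hence $\{D_n\}$, $\{\Ree D_n\}$ and $\{\Ree A_n\}$ are equally distributed. We have not seen this argument recorded. It does not reach the logarithmic conditions.

Two questions are left open. The first is the best value of $\kappa$. The second concerns bounded backgrounds, for which Theorem \ref{nec} is exact only among conditions on the singular values. An individual sequence may violate (\ref{logcond}) and still preserve every distribution, as Hermitian perturbations of rank $o(n)$ do. We do not know an explicit description of all admissible sequences in the bounded case, like the one that Theorem \ref{universal} gives for arbitrary backgrounds.

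\section{Appendix. An extremal perturbation of rank one}

We prove Lemma \ref{block}. Define $\beta>0$ by $\sinh\beta=1/M$, and put $a=\cosh\beta$. Then $\beta\le1/M$ and $a\le\sqrt2$. The function $y(x)=ax/\sqrt{1+x^2}$ maps $[-M,M]$ increasingly onto $[-1,1]$, and its inverse satisfies
\[
x(y)=\frac y{\sqrt{a^2-y^2}},\qquad x'(y)=\frac{a^2}{(a^2-y^2)^{3/2}} .
\]
Let $y_k=\cos\psi_k$, with $\psi_k=(2k-1)\pi/(2m)$ and $1\le k\le m$, be the zeros of the Chebyshev polynomial $T_m$. Put $x_k=x(y_k)$ and $B={\rm diag}(x_k)$.

Clearly $\|B\|\le M$ and $|x_k|\le|\cot\psi_k|$. If $|x_k|>L$, then $\psi_k$ or $\pi-\psi_k$ is less than $1/L$. This happens for at most $4m/(\pi L)\le2m/L$ indices.

Let $q(x)=(1+x^2)^{m/2}$ and $p(x)=\prod_k(x-x_k)$. Since $T_m$ is even, $q(x)T_m(y(x))$ is a polynomial of degree $m$ with leading coefficient $T_m(a)$. It vanishes at the $x_k$, so it equals $T_m(a)p(x)$. Therefore
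\[
\frac{q(x)}{p(x)}=\frac{T_m(a)}{T_m(y(x))}=1+\sum_{k=1}^m\frac{r_k}{x-x_k},\qquad r_k=\frac{T_m(a)\,x'(y_k)}{T_m'(y_k)}\ne0 .
\]
We have $|T_m'(y_k)|=m/\sin\psi_k$ and $\sin\psi_k\le(a^2-y_k^2)^{1/2}$. The $y_k$ are symmetric about $0$, so $\sum_k(a^2-y_k^2)^{-1}=T_m'(a)/(aT_m(a))$. It follows that
\begin{align*}
\sum_k|r_k|&\le\frac{a^2T_m(a)}m\sum_k\frac1{a^2-y_k^2}=\frac{aT_m'(a)}m=\frac{a\sinh m\beta}{\sinh\beta}\\
&\le\sqrt2\,M\sinh\frac mM\le M(e^{2m/M}-1)\le s .
\end{align*}

Take real vectors $v,w$ with $v_kw_k=r_k$ for all $k$, and let $C=-vw^T$. Then
\[
\det(z-B-C)=p(z)\Bigl(1+\sum_k\frac{r_k}{z-x_k}\Bigr)=q(z).
\]
If $|v_k|=|w_k|$ for all $k$, then $\|C\|=\sum|r_k|\le s$. Replace $(v_1,w_1)$ by $(\xi v_1,w_1/\xi)$ and let $\xi$ grow from $1$ to $\infty$. The characteristic polynomial does not change, while $\|C\|=\|v\|\|w\|$ varies continuously and tends to infinity, since $m\ge2$. So $\|C\|=s$ for some $\xi$, and the lemma is proved. \hfill$\square$

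\end{document}
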